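# Beating Factor 2 for Metric Steiner Tree Cost Takes $\widetilde\Theta(n^{3/2})$ Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of distance queries needed to estimate the cost of a minimum Steiner tree in an $n$-point metric. A $(2+\varepsilon)$-approximation takes only $\widetilde O(n)$ queries. For ratios just below $2$, the best known lower bound is $\widetilde\Omega(n^{6/5})$, by Chen, Khanna and Tan (SODA 2023). The best known upper bound is $\widetilde O(n^{5/3})$, by Mahabadi, Roghani, Tarnawski and Vakilian (ITCS 2025).

We close this gap by improving both sides. For every constant $\varepsilon>0$, a $(2-\varepsilon)$-approximation requires $\Omega(n^{3/2}/\log^5 n)$ queries. For an absolute constant $\eta>0$, a $(2-\eta)$-approximation can be computed with $\widetilde O(n^{3/2})$ queries.

The lower bound adapts a technique of Shah (2026) for non-adaptive matching size estimation, in which dummy neighbors leave the algorithm with a collection of uninformative stars. Our bound holds for fully adaptive algorithms.

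## 1 Introduction

The Steiner tree problem is a basic problem of network design. Given a metric $(V,d)$ on $n$ points and a set $T\subseteq V$ of **terminals**, it asks for a cheapest tree that contains $T$. We write $\mathrm{opt}$ for the cost of this tree and $\mathrm{mst}$ for the cost of a minimum spanning tree of $T$. It is classical that $\mathrm{mst}/2\le\mathrm{opt}\le\mathrm{mst}$ [GP68]. Zelikovsky [Zel93] first beat the factor $2$ in polynomial time, and later work reached $\ln4+\varepsilon$ [BGRS13].

A metric has $\Theta(n^2)$ entries, which may be too many to read. This motivates algorithms that estimate $\mathrm{opt}$ from a small number of distances.

### 1.1 Prior Work

Czumaj and Sohler [CS09] estimate $\mathrm{mst}$ within $1+\varepsilon$ using $\widetilde O(n)$ queries, which gives a $(2+\varepsilon)$-approximation to $\mathrm{opt}$. Chen, Khanna and Tan [CKT23] showed that a $(5/3-\varepsilon)$-approximation needs $\Omega(n^2)$ queries.

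They also proved the first bounds for ratios just below $2$. They showed that $\widetilde O(n^{13/7})$ queries suffice for some ratio $2-\eta$, and that $\widetilde\Omega(n^{6/5})$ are necessary for every such ratio. Mahabadi, Roghani, Tarnawski and Vakilian [MRTV25] lowered the upper bound to $\widetilde O(n^{5/3})$. To our knowledge these are the best bounds to date, and they leave the following question open.

> *How many distance queries does it take to estimate the Steiner tree cost within a constant factor smaller than $2$?*

### 1.2 Our Contributions

We answer this question up to logarithmic factors.

**Theorem 1.** *For every constant $\varepsilon\in(0,1)$, any randomized algorithm that outputs a $(2-\varepsilon)$-approximation to $\mathrm{opt}$ with probability at least $2/3$ makes $\Omega(n^{3/2}/\log^5n)$ queries.*

**Theorem 2.** *There is an absolute constant $\eta>0$ and a randomized algorithm that, with high probability, outputs a $(2-\eta)$-approximation to $\mathrm{opt}$ using $\widetilde O(n^{3/2})$ queries.*

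**Corollary 3.** *For every constant $0<\varepsilon\le\eta$, the query complexity of $(2-\varepsilon)$-approximating the metric Steiner tree cost is $\widetilde\Theta(n^{3/2})$.*

Theorem 2 bounds queries, not running time. We have not tried to optimize $\eta$.

### 1.3 Technical Overview

**Stars and dummy neighbors.** Shah [Sha26] hides the core of a matching instance among dummy edges. A non-adaptive algorithm then sees only disjoint stars in the core. Each star looks the same in the two hard distributions, because the types of its petals can be exchanged.

We use about $\sqrt n$ *core* terminals as star centers. Each has about $\sqrt n$ Steiner points at distance $1$, nearly all of them useless *dummies*. The optimum depends on whether a typical center also has a *hub* neighbor, which it shares with other centers. A compensating type of Steiner point makes the distribution of a single star independent of this.

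**Handling adaptivity.** We bury the core among decoy terminals, so that each new center costs about $n$ queries. Since the stars have so many dummy petals, an algorithm cannot tell which center is worth finding next. Some stars do meet at a useful petal, but each star does so only $O(\log n)$ times. We match $O(\log n)$ moments of the two distributions, which makes these meetings uninformative.

**The algorithm.** We reduce the savings over $\mathrm{mst}$ at each distance scale to a matching problem between clusters of terminals. If there are $\widetilde O(\sqrt n)$ clusters, we can afford $n$ queries for each. Otherwise, clusters with crowded neighborhoods can be covered by few stars, so they yield savings directly. The other clusters form a graph of degree $\widetilde O(\sqrt n)$ whose edges can be read at cost $\widetilde O(n)$ each. A local matching algorithm then finishes the job.

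### 1.4 Related Work

Several ingredients come from earlier work:

- Dummy neighbors go back to Parnas and Ron [PR07]. They were combined with coupling arguments in [BRR23, Sha26].
- Hiding relevant points among useless ones, and studying Steiner savings scale by scale, appear in [CKT23].
- Matchings in implicit auxiliary graphs are used in [MRTV25].
- Contracting three-terminal stars is due to [Zel93], and our exploration of small clusters follows [CS09].
- Moment matching is standard for support size estimation [RRSS09, WY19]. Our interpolation nodes follow Špalek's dual polynomial for OR [Špa08].

The same query model has recently been studied for Steiner forest [MT26] and metric TSP [AB26].

## 2 Preliminaries

The algorithm knows $V$ and $T$, and a query returns $d(u,v)$ for a chosen pair. An **$\alpha$-approximation** is a number in $[\mathrm{opt},\alpha\cdot\mathrm{opt}]$. We write $\mu(G)$ for the maximum matching size of $G$. Logarithms are binary, $\widetilde O$ hides polylogarithmic factors in $n$, and "with high probability" means with probability $1-o(1)$. We assume throughout that $n$ is large.

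A **star** consists of a center $s\in V$ and a set $X\subseteq T$. Its cost is $\sum_{t\in X}d(s,t)$.

**Proposition 2.1 ([CS09]).** *For fixed $\varepsilon>0$, one can compute with high probability a number $M\in[\mathrm{mst},(1+\varepsilon)\mathrm{mst}]$ using $\widetilde O(n)$ queries.*

**Proposition 2.2 ([Zel93]).** *There is a family of stars, each with two or three terminals, whose terminal sets form a connected hypergraph on $T$ and whose total cost is at most $\frac53\mathrm{opt}$.*

**Proposition 2.3 ([KMNT20]).** *There is a constant $c_0>0$ with the following property. Every simple $N$-vertex graph $G$ with degrees at most $D$ has a random matching of expected size at least $c_0\mu(G)$ that is locally computable. Given a vertex, an algorithm decides whether it is matched using $O(D\log N)$ degree and neighbor queries, and fails with probability $N^{-\Omega(1)}$.*

**Proposition 2.4 (Chernoff bound).** *If $X$ is a sum of independent random variables in $[0,1]$ and $t\ge1$, then $\Pr[\,|X-\mathbb EX|>3\sqrt{t\,\mathbb EX}+3t\,]\le2e^{-t}$.*

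## 3 The Lower Bound

Fix $\varepsilon$ and use the following parameters. For large $n$ we have $L\le q$, $K\le k/4$ and $p(L+1)\le1/2$.

| Symbol | Value | Role |
|---|---|---|
| $\beta$ | $\lceil6000/\varepsilon\rceil$ | controls the gap |
| $h$ | $\lceil\log n\rceil+5$ | number of matched moments |
| $q$ | a prime in $[\sqrt n/4,\sqrt n/2]$ | there are $q^2$ Steiner points |
| $k$ | $n-q^2$ | number of terminals |
| $L$ | $\beta^3h^2$ | core points per line |
| $K$ | $Lq$ | number of core points |
| $p$ | $\beta^2h^2/q$ | probability of a hub |

### 3.1 The Hard Instance Construction

We first need two distributions with equal low moments. Let $\theta_0=1/(\beta h^2)$.

**Claim 3.1.** *There are distributions $\pi_{\rm YES},\pi_{\rm NO}$ on $[0,1]$ with the same first $h$ moments such that $\pi_{\rm YES}(\theta_0)\ge1-7/\beta$ and $\pi_{\rm NO}(0)\ge1-7/\beta$.*

*Proof.* Let $f$ be a polynomial of degree at most $h$. Then $(f(t)-f(1))/(t-1)$ has degree less than $h$. Interpolating it at $\beta j^2$ for $j\in[h]$ and evaluating at $0$ gives
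$$f(1)-f(0)=\sum_{j=1}^h w_j\big(f(\beta j^2)-f(1)\big),\qquad w_j=\frac1{\beta j^2-1}\prod_{i\in[h]\setminus\{j\}}\frac{i^2}{i^2-j^2}.$$
The product has absolute value $2\binom{2h}{h+j}/\binom{2h}h\le2$. Hence $\sum_j|w_j|\le7/\beta$.

So the signed measure $(1+\sum_jw_j)\delta_1-\delta_0-\sum_jw_j\delta_{\beta j^2}$ integrates every such $f$ to zero. Its positive and negative parts have equal mass, which is at least $1$. Normalize these two parts and multiply the nodes by $\theta_0$. ∎

**The core.** The **core points** are the pairs in $[L]\times\mathbb F_q$. The Steiner points are the $q^2$ **lines** $\{(i,ai+b):i\in[L]\}$ for $a,b\in\mathbb F_q$. Each core point lies on $q$ lines, and two core points share at most one line.

Each core point $v$ independently draws an **intensity** $\theta_v$. It uses $\pi_{\rm YES}$ in the distribution $\mathcal D_{\rm YES}$ and $\pi_{\rm NO}$ in $\mathcal D_{\rm NO}$. This is the only difference between the two distributions.

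Given the intensities, each line $s$ independently draws a type and a set $N(s)\subseteq s$.

- With probability $p$ it is a **hub**. Each $v\in s$ joins $N(s)$ independently with probability $\theta_v$.
- With probability $pL$ it is a **balancer**. It picks a uniform $v\in s$. Then $N(s)=\{v\}$ with probability $1-\theta_v$, and $N(s)=\emptyset$ otherwise.
- Otherwise it is a **dummy**, and $N(s)=\{v\}$ for a uniform $v\in s$.

Hubs and balancers are called **live**.

**The decoys.** A uniformly random injection $r$ maps the core points to the $k$ terminals. The other terminals are **decoys**. Every terminal draws an independent uniform label in $[K/\beta]$.

**The distances.** Two decoys with equal labels are at distance $1/n$. We set $d(s,r(v))=1$ whenever $v\in N(s)$. All other distances between distinct points are $2$. This is a metric: in a triangle with a side of length $1/n$ the other two sides are equal, and all other triangles have sides in $[1,2]$.

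### 3.2 Properties of the Hard Instance

**Lemma 3.2.** *With probability at least $0.99$ under $\mathcal D_{\rm YES}$, we have $\mathrm{opt}\le K(1+2001/\beta)$. With probability at least $0.99$ under $\mathcal D_{\rm NO}$, we have $\mathrm{opt}\ge2K(1-700/\beta)$.*

*Proof.* In the yes case, the expected number of hubs is $pq^2=K/\beta$. A core point has no hub neighbor with probability at most $7/\beta+(1-p\theta_0)^q\le7/\beta+e^{-\beta}\le8/\beta$.

Attach each core terminal that has a hub neighbor to one such hub. Join the hubs, the other core terminals and one decoy of each label by a path. Attach the remaining decoys at total cost at most $1$. The path has expected cost at most $20K/\beta$, so Markov's inequality gives the bound.

In the no case, with probability at least $0.99$ at most $700K/\beta$ core points have nonzero intensity. For each $v$ with $\theta_v=0$, let $U_v$ consist of $r(v)$ and the lines $s$ with $v\in N(s)$. None of these lines is a hub. So the sets $U_v$ are disjoint, and each is at distance $2$ from its complement.

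Root a Steiner tree at a decoy. In each $U_v$, a tree vertex of minimum depth has a parent edge of length $2$. These edges are distinct. ∎

The next observation plays the role of the petal exchange in [Sha26].

**Observation 3.3.** *Fix the intensities, a line $s$ and a point $v\in s$. The distribution of the bit $\mathbf 1[v\in N(s)]$ does not depend on the intensities. The line is live with probability at most $4pL$, even conditioned on either value of this bit.*

*Proof.* The events "$s$ is live and $v\in N(s)$" and "$s$ is live and $v\notin N(s)$" have probabilities
$$p\theta_v+pL\cdot\frac{1-\theta_v}L=p\qquad\text{and}\qquad p(L+1)-p=pL.$$
The corresponding probabilities for dummies do not involve the intensities. They are at least $1/(2L)$ and $1/4$, respectively. ∎

The central lemma of the lower bound is the following.

**Lemma 3.4.** *There is $c_\varepsilon>0$ such that, for any algorithm with $Q\le c_\varepsilon n^{3/2}/\log^5n$ queries, the acceptance probabilities under $\mathcal D_{\rm YES}$ and $\mathcal D_{\rm NO}$ differ by less than $1/5$.*

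*Proof of Theorem 1.* By the choice of $\beta$, we have $(2-\varepsilon)(1+2001/\beta)<2(1-700/\beta)$. Run the approximation algorithm and accept if its estimate is below $2K(1-700/\beta)$. By Lemma 3.2, the two acceptance probabilities differ by at least $1/3-0.02>1/5$. Lemma 3.4 gives the theorem. ∎

### 3.3 Limitations of the Algorithm

An **explorer** accesses the sets $N(s)$ only by *exploring* core points of its choice. Exploring $v$ returns the bit $\mathbf 1[v\in N(s)]$ for every line $s$ through $v$. In other words, it returns the star centered at $v$. We show that a distance-query algorithm is no stronger than an explorer that sees few stars.

**Lemma 3.5.** *For every choice of the sets $N(s)$, an algorithm with $Q$ queries can be simulated exactly by an explorer that explores at most $16LQ/n$ points in expectation.*

*Proof.* The explorer samples $r$ and the labels itself. It explores $v$ when the algorithm first queries $d(s,r(v))$ for a line $s$ through $v$. This lets it answer every query.

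To count explorations, fix the sets $N(s)$ and the algorithm's coins. We reveal extra information as follows. A **test** $(v,t)$ reveals whether $r(v)=t$. **Opening** a terminal $t$ reveals its label and performs all $K$ tests $(v,t)$.

- A query between a line $s$ and a terminal $t$ performs the $L$ tests $(v,t)$ with $v\in s$.
- A query between two terminals reveals whether their labels are equal. If they are, both terminals are opened.
- A terminal is also opened once it has taken part in $K/(2\beta)$ label comparisons.
- A core point $v$ is **found** when a test on it succeeds, or once it has undergone $k/2$ tests. Then $r(v)$ is revealed.

The revealed information determines all answers, and every explored point is found.

Consider a comparison involving an unopened terminal $t$. Condition on the history, on $r$ and on all other labels. The label of $t$ is then uniform over at least $K/(2\beta)$ values, so equality has probability at most $2\beta/K$. Equalities therefore cause at most $4\beta Q/K$ openings in expectation. The comparison limit causes at most $4\beta Q/K$ more. So the expected number of tests is at most $LQ+8\beta Q\le2LQ$.

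Now consider a test on a point $v$ that has not been found. Condition on the history, the labels and all other values of $r$. Then $r(v)$ is uniform over at least $k-K-k/2\ge k/4$ terminals, so the test succeeds with probability at most $4/k$. The test limit finds at most one point per $k/2$ tests.

The expected number of found points is thus at most $(6/k)\cdot2LQ\le16LQ/n$, since $k\ge3n/4$. ∎

## 4 The Coupling Argument

**High-level idea.** By Observation 3.3, a petal that belongs to only one explored star carries no information. Information can appear only where two stars meet on a live line. We show that the two distributions can be coupled perfectly until some star has more than $h$ such meetings.

Let $m=\lfloor h/(24pL)\rfloor=\Theta(\sqrt n/\log^3n)$.

**Lemma 4.1.** *For an explorer with at most $m$ explorations, the two acceptance probabilities differ by at most $1/32$.*

*Proof.* We may assume that the explorer is deterministic. A line becomes **exposed** when a second point on it is explored. We reveal its type at that moment, just before returning the new star.

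The transcript records all returned bits and revealed types. It is **bad** if some core point lies on more than $h$ exposed live lines.

*Transcripts that are not bad.* Fix such a transcript. Lines are independent given the intensities, so the probability of the transcript given the intensities is a product of one factor per line.

- An unexposed line has at most one recorded bit. By Observation 3.3, its factor is constant.
- An exposed dummy has a constant factor.
- An exposed live line has a factor that is affine in $\theta_v$ for each $v$ on the line, and involves no other intensity.

The product therefore has degree at most $h$ in each $\theta_v$. The intensities are independent, and their first $h$ moments agree in the two cases. So the transcript has the same probability under $\mathcal D_{\rm YES}$ and $\mathcal D_{\rm NO}$.

*Bad transcripts.* Fix the intensities and a core point $v$. Every exposed line through $v$ contains an explored point other than $v$, and these points are distinct for distinct lines. So at most $m$ lines through $v$ are ever exposed.

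Just before a line is exposed, the history contains exactly one bit about it. By independence and Observation 3.3, it is live with conditional probability at most $4pL$. The number of exposed live lines through $v$ is therefore dominated by $\mathrm{Bin}(m,4pL)$. It exceeds $h$ with probability at most
$$(4e\,pLm/h)^h\le(e/6)^h\le2^{-h}.$$

By a union bound, the transcript is bad with probability at most $K2^{-h}\le1/32$. This bounds the total variation distance between the two transcript distributions. ∎

*Proof of Lemma 3.4.* Choose $c_\varepsilon$ so that $Q\le nm/(320L)$. This is possible because $L=\Theta(\log^2n)$. Simulate the algorithm by Lemma 3.5, and abort if it needs more than $m$ explorations. By Markov's inequality, this changes each acceptance probability by at most $1/20$. By Lemma 4.1, the original probabilities differ by at most $1/32+1/10<1/5$. ∎

## 5 The Algorithm

We now prove Theorem 2. The notation of this section is independent of Sections 3 and 4. We assume $|T|\ge2$.

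### 5.1 Scales and Gains

Let $\mathcal C_\ell$ be the partition of $T$ into the components of the graph that joins terminals at distance at most $\ell$. Kruskal's algorithm gives $\mathrm{mst}=\int_0^\infty(|\mathcal C_\ell|-1)\,d\ell$.

Let $\mathcal F$ be a family of stars. For each star in $\mathcal F$, merge the parts of $\mathcal C_\ell$ that contain its terminals. Let $\mathrm{rk}_\ell(\mathcal F)$ be the resulting decrease in the number of parts. Buying $\mathcal F$ and completing it by a minimum spanning tree shows that
$$\mathrm{mst}-\mathrm{opt}\ \ge\ \int_0^\infty\mathrm{rk}_\ell(\mathcal F)\,d\ell-\mathrm{cost}(\mathcal F).\tag{1}$$

Put $\sigma=10^{-5}$ and define
$$\mathrm{gain}(y)=\max_{\mathcal F}\Big(\int_{\sigma y}^{y}\mathrm{rk}_\ell(\mathcal F)\,d\ell-\mathrm{cost}(\mathcal F)\Big)\ \ge0 .$$

Fix $M\in[\mathrm{mst},1.01\,\mathrm{mst}]$ and let $\Gamma=\{M\cdot1.001^{-i}:i\ge0\}$. A pair $(x,y)\in\Gamma^2$ is **admissible** if $y\ge M/(200n)$ and $y/25\le x\le y$. There are $O(\log n)$ admissible pairs, and each $y$ occurs in $O(1)$ of them.

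**Claim 5.1.** *$\sum_{y\in\Gamma}\mathrm{gain}(y)=O(\mathrm{mst}-\mathrm{opt})$.*

*Proof.* Split $\Gamma$ into $O(1)$ classes, so that within a class the intervals $[\sigma y,y]$ are disjoint. In each class, apply (1) to the union of the optimal families. Its rank at any level is at least the rank of each of those families. ∎

An **$(x,y)$-system** is a family of three-terminal stars with two properties:

- each star costs at most $0.96(x+y)$;
- every subfamily of $j$ stars has $\mathrm{rk}_x=2j$ and $\mathrm{rk}_y\ge j$.

Let $\tau(x,y)$ be the largest size of an $(x,y)$-system.

**Claim 5.2.** *If $\mathrm{opt}\le0.55\,\mathrm{mst}$, then $\sum y\,\tau(x,y)\ge\mathrm{mst}/87$, where the sum is over admissible pairs.*

*Proof.* The stars from Proposition 2.2 cost at most $\frac{11}{12}\mathrm{mst}$ in total. Add them one at a time.

The increase of $\mathrm{rk}_\ell$ caused by a star $e$ is non-increasing in $\ell$. So there are thresholds $0\le x_e\le y_e\le\mathrm{mst}$ such that the increase is $2$ below $x_e$, is $1$ between $x_e$ and $y_e$, and is $0$ above $y_e$. The stars connect $T$, so $\sum_e(x_e+y_e)=\mathrm{mst}$. Discard the stars with $y_e=0$. At most $n$ stars remain.

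Stars with $\mathrm{cost}(e)>\frac{23}{24}(x_e+y_e)$ contribute at most $\frac{24}{23}\cdot\frac{11}{12}\mathrm{mst}=\frac{22}{23}\mathrm{mst}$ to this sum. Stars with $y_e\le\mathrm{mst}/(100n)$ contribute at most $\mathrm{mst}/50$. Call the other stars *good*. They contribute at least $\mathrm{mst}/43$.

Every star has two terminals at distance at least $y_e$, so $\mathrm{cost}(e)\ge y_e$. For a good star this gives $y_e\le23x_e$. In particular $x_e>0$, so the star has three terminals.

Round $x_e$ and $y_e$ to the largest elements $x,y\in\Gamma$ strictly below them. The pair $(x,y)$ is admissible, and $\mathrm{cost}(e)\le0.96(x+y)$. Omitting earlier stars can only increase the rank contributed by a later star. Hence the good stars rounded to $(x,y)$ form an $(x,y)$-system. Finally, $y\ge(x_e+y_e)/2.002$, which gives the bound. ∎

The main lemma of this section handles a single admissible pair.

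**Lemma 5.3.** *Let $(x,y)$ be admissible and put $K=M/y$. With probability $1-n^{-\Omega(1)}$, one can compute using $\widetilde O(n^{3/2})$ queries a number $\widetilde m(x,y)$ such that*
$$\Omega(\tau(x,y))-O(K/\log^2n)\ \le\ \widetilde m(x,y)\ \le\ O(\mathrm{gain}(y)/y)+O(K/\log^2n).$$
*The hidden constants in these inequalities are absolute.*

The algorithm uses absolute constants $c_1,\eta$ that are fixed in the proof below.

> **Algorithm 1.**
> 1. Compute $M\in[\mathrm{mst},(1+\eta/2)\mathrm{mst}]$ by Proposition 2.1.
> 2. Compute $Z=\sum y\,\widetilde m(x,y)$ over all admissible pairs.
> 3. If $Z\ge c_1M$, output $(1-\eta)M$. Otherwise output $M$.

*Proof of Theorem 2.* The additive errors in Lemma 5.3 contribute $O(M/\log n)$ to $Z$. By Claims 5.1 and 5.2, there are absolute constants $c_1,C_1>0$ such that, with high probability:

- if $\mathrm{opt}\le0.55\,\mathrm{mst}$, then $Z\ge c_1M$;
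- in all cases, $Z\le C_1(\mathrm{mst}-\mathrm{opt})+c_1M/2$.

Set $\eta=\min\{c_1/(2C_1),\,0.02\}$. If $Z\ge c_1M$, then $\mathrm{opt}\le(1-\eta)\mathrm{mst}$. The output then lies between $\mathrm{opt}$ and $2(1-\eta)(1+\eta/2)\mathrm{opt}\le(2-\eta)\mathrm{opt}$.

Otherwise $\mathrm{opt}>0.55\,\mathrm{mst}$, and the output lies between $\mathrm{opt}$ and $1.84\,\mathrm{opt}$. ∎

The rest of the section proves Lemma 5.3. Fix $(x,y)$, and let $z$ stand for either $x$ or $y$. We write $C$ for a sufficiently large absolute constant. We condition on each probability $1-n^{-\Omega(1)}$ event once it has been established.

### 5.2 Nets and Clusters

Put $\rho=\sigma y$ and $\delta=\rho/(9\log n)$. Order the terminals by independent uniform ranks in $[0,1]$. Let $f(t)$ be the first terminal within distance $\delta$ of $t$. The **net** is $P=\{t:f(t)=t\}$.

Give each net point **weight** $w(t)=1$. Give any other terminal the weight $w(t)=(\text{position of }f(t))/|T|$. By scanning the terminals in order, we can **test** $t$ with at most $n\,w(t)$ queries. The test determines $w(t)$ and whether $t\in P$.

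**Claim 5.4.** *With probability $1-n^{-\Omega(1)}$, every terminal is within distance $\rho$ of $P$, and $w(T)=O(K\log^2n)$.*

*Proof.* Follow the walk $t,f(t),f(f(t)),\dots$, revealing the ranks in one $\delta$-ball at a time. After the first step, the current terminal has the smallest revealed rank, say $u$. The walk continues only if a new rank is below $u$. In that case the next rank has conditional mean at most $u/2$.

By induction and Markov's inequality, the probability that the walk makes $i$ steps and reaches a rank of at least $n^{-4}$ is at most $2^{1-i}n^4$. All ranks are at least $n^{-4}$ with probability at least $1-n^{-3}$. A union bound now shows that all walks stop within $9\log n$ steps. This proves the first statement.

Let $b(t)$ be the number of terminals within distance $\delta$ of $t$. With probability $1-n^{-\Omega(1)}$, all $t\notin P$ satisfy $w(t)=O(\log n/b(t))$. Also, $\sum_t1/b(t)=\mathbb E|P|$.

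Net points are more than $\delta$ apart, and $T$ has a tour of cost at most $2\,\mathrm{mst}$. Hence $|P|\le\max\{1,2\,\mathrm{mst}/\delta\}=O(K\log n)$ always holds. The second statement follows. ∎

Assign to each terminal a net point within distance $\rho$, with net points assigned to themselves. A **$z$-cluster** is a component of the graph on $P$ that joins points at distance at most $z$. It is **small** if the terminals within distance $z$ of it have total weight at most $\Lambda=\lceil\log^4n\rceil$. We treat $x$-clusters and $y$-clusters as different objects, even when they are equal as sets.

**Observation 5.5.**

1. *A $z$-cluster and all terminals within distance $z$ of it lie in one part of $\mathcal C_z$.*
2. *Net points in different $z$-clusters lie in different parts of $\mathcal C_{z-2\rho}$.*
3. *Given a net point, $O(\Lambda n)$ queries decide whether its $z$-cluster is small. If it is, they also yield the cluster and all distances from its points to $V$.*

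*Proof.* The first part is immediate. For the second, replace each terminal on a path by its net point. This lengthens each hop by at most $2\rho$.

For the third, run a breadth-first search. Query each discovered net point against all of $V$, and test each new terminal within distance $z$ of it. Stop when the tested weight exceeds $\Lambda$. ∎

### 5.3 The Auxiliary Graph

Let $H$ be the following bipartite multigraph. Its left vertices are the small $x$-clusters and its right vertices are the small $y$-clusters. Consider a left vertex $B$, a right vertex $B'$, and points $s\in V$, $b\in B$ and $c\in B'\setminus B$. The triple $(s,b,c)$ is an edge between $B$ and $B'$ if some terminal $a$, called an **anchor**, satisfies
$$d(a,B)>x,\qquad d(a,B')>y,\qquad d(s,a)+d(s,b)+d(s,c)\le0.98(x+y).$$
Let $H_P$ consist of the edges that have an anchor in $P$.

Since $d(a,c)>y$ and $d(a,b)>x$, the triangle inequality shows that every edge satisfies
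$$d(s,b)\le0.98x\qquad\text{and}\qquad d(s,c)\le0.98y.\tag{2}$$

**Claim 5.6.** *$\mu(H_P)\ge\tau(x,y)/2-O(K/\log^2n)$.*

*Proof.* Take a largest $(x,y)$-system. Any $j$ of its stars meet at least $2j$ parts of $\mathcal C_x$ and at least $j$ parts of $\mathcal C_y$. By Hall's theorem, we can assign to each star two parts of $\mathcal C_x$ and one part of $\mathcal C_y$ that it meets, with no part assigned twice at either level. Each star meets three parts of $\mathcal C_x$ and at least two parts of $\mathcal C_y$.

Name the terminals of each star as follows. Let $c$ be a terminal in its assigned part of $\mathcal C_y$.

- If that part contains a second terminal of the star, call it $b$.
- Otherwise, let $b\ne c$ be a terminal in one of its assigned parts of $\mathcal C_x$.

Call the third terminal $a$. In both cases, $a$ and $c$ lie in different parts of $\mathcal C_y$.

Keep the stars of the more frequent case. Their $b$-terminals lie in distinct parts of $\mathcal C_x$, and their $c$-terminals lie in distinct parts of $\mathcal C_y$. Replace all terminals by their net points. This preserves their parts and adds at most $3\rho$ to each cost.

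Let $B$ be the $x$-cluster of $b$ and $B'$ the $y$-cluster of $c$. By Observation 5.5(1), the star gives an edge of $H_P$ whenever both clusters are small, and these edges form a matching.

The neighborhoods that define smallness lie in disjoint parts. So at most $w(T)/\Lambda$ of the clusters on each side fail to be small. Finally, $w(T)/\Lambda=O(K/\log^2n)$. ∎

**Claim 5.7.**

1. *$\mu(H)\le700\,\mathrm{gain}(y)/y$.*
2. *If $j$ distinct $z$-clusters are each within distance $0.98z$ of a set $X\subseteq V$, then $j\le1300\,(\mathrm{gain}(y)/y+|X|)$.*

*Proof.* For the first part, take a maximum matching. For each edge $e$, form the star with center $s_e$ and terminals $a_e,b_e,c_e$. The net point of $a_e$ lies in neither endpoint of $e$. So Observation 5.5(2) gives the following facts.

- The terminals $a_e,b_e,c_e$ lie in three different parts of $\mathcal C_{x-2\rho}$.
- The terminals $a_e,c_e$ lie in different parts of $\mathcal C_{y-2\rho}$.
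- Over all $e$, the terminals $b_e$ lie in distinct parts of $\mathcal C_{x-2\rho}$, and the terminals $c_e$ lie in distinct parts of $\mathcal C_{y-2\rho}$.

Draw an arc from $e$ to $e'\ne e$ if $a_e$ or $c_e$ shares a part of $\mathcal C_{x-2\rho}$ with $b_{e'}$, or if $a_e$ shares a part of $\mathcal C_{y-2\rho}$ with $c_{e'}$. Out-degrees are at most $3$. So there is a family $\mathcal F$ of $j\ge\mu(H)/7$ stars with no arcs among them.

For $\ell\le x-2\rho$, the terminals $b_e,c_e$ of $\mathcal F$ occupy $2j$ distinct parts of $\mathcal C_\ell$, none containing an anchor of $\mathcal F$. Each of these parts is merged with a part that contains an anchor. Hence $\mathrm{rk}_\ell(\mathcal F)\ge2j$. The same argument for the $c_e$ alone gives $\mathrm{rk}_\ell(\mathcal F)\ge j$ for $\ell\le y-2\rho$. Therefore
$$\mathrm{gain}(y)\ge j(x+y-6\rho)-0.98j(x+y)\ge jy/100.$$

For the second part, choose one point of each cluster within distance $0.98z$ of $X$, and attach it to its nearest point of $X$. The resulting stars have rank at least $j-|X|$ for all $\ell\le z-2\rho$. Since $z\ge y/25$,
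$$\mathrm{gain}(y)\ge(j-|X|)(z-3\rho)-0.98jz\ge jy/1300-|X|y.\qquad∎$$

**Few clusters.** Suppose that $K<\sqrt n\log^3n$. Test every terminal and query all of $P\times V$. By Claim 5.4, this takes $\widetilde O(n^{3/2})$ queries. It determines $H_P$, and we return $\mu(H_P)$. Claims 5.6 and 5.7 prove Lemma 5.3 in this case.

From now on, assume $K\ge\sqrt n\log^3n$.

### 5.4 Removing Crowded Clusters

Our next goal is to make the edges of $H$ cheap to list. We use two rounds of sampling.

**Heavy terminals.** Put each point of $V$ in a set $X_0$ with probability $C\log n/\sqrt n$, and query $X_0\times T$. A terminal is **$z$-heavy** if it is within distance $0.98z$ of $X_0$.

With probability $1-n^{-\Omega(1)}$, we have $|X_0|=O(\sqrt n\log n)$, and every terminal that is not $z$-heavy has at most $\sqrt n$ points within distance $0.98z$. For $s\in V$, let $T_z(s)$ be the set of terminals within distance $0.98z$ of $s$ that are not $z$-heavy.

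**Loads.** Put $p_1=\sqrt n\log n/K$. Sample each terminal $t$ with probability $p_1$, test it, and **keep** it with probability $w(t)$. Query every kept terminal against all of $V$. By Claim 5.4, this takes $\widetilde O(n^{3/2})$ queries in expectation.

Let $J(s)$ be the number of kept terminals in $T_x(s)\cup T_y(s)$. We now know, for every $s\in V$, the number
$$\widehat w(s)=\big\lceil(2J(s)+C\log n)/p_1\big\rceil .$$

**Covered clusters.** For a small $z$-cluster $B$, let $\partial B$ be the set of points within distance $0.98z$ of $B$. Put $\Delta=\sqrt n\log^5n$. Call $B$ **covered** if it contains a $z$-heavy point or if $\sum_{s\in\partial B}\widehat w(s)>\Delta$. This can be decided with no queries beyond those of Observation 5.5(3). Let $\kappa$ be the number of covered clusters at the two levels.

**Claim 5.8.** *With probability $1-n^{-\Omega(1)}$, we have $w(T_z(s))\le\widehat w(s)$ for all $s$ and $z$, and $\kappa=O(\mathrm{gain}(y)/y+K/\log^2n)$.*

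*Proof.* The mean of $J(s)$ is $p_1\,w(T_x(s)\cup T_y(s))$. So the first statement follows from Proposition 2.4 and a union bound.

By the same proposition, $O(p_1K\log^2n)$ terminals are kept. Each is counted in $J(s)$ for at most $2\sqrt n$ points $s$. Thus $\sum_s\widehat w(s)=O(K\sqrt n\log^2n)$.

For the analysis only, pick each $s$ with probability $\min\{1,3\widehat w(s)\log n/\Delta\}$. The expected number of picked points is $O(K/\log^2n)$. If $\sum_{s\in\partial B}\widehat w(s)>\Delta$, then $\partial B$ is missed with probability at most $n^{-3}$. So some set $X_1$ of size $O(K/\log^2n)$ meets all such sets $\partial B$.

Apply Claim 5.7(2) at both levels with $X=X_0\cup X_1$. Note that $|X_0|=O(K/\log^2n)$. ∎

Let $H'$ be the subgraph of $H$ induced by the uncovered clusters. Then $\mu(H)\le\kappa+\mu(H')$.

**Claim 5.9.** *With probability $1-n^{-\Omega(1)}$, each vertex of $H'$ can be given $D=\widetilde O(\sqrt n)$ slots with the following properties. Each slot is empty or holds one incident edge. Each edge occupies exactly one slot at each endpoint. Any slot can be read with $\widetilde O(n)$ queries.*

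*Proof.* Give each terminal $t$ an independent uniform number $g(t)\in[0,1)$. Split $T_z(s)$ into $\widehat w(s)$ buckets according to $\lfloor g(t)\widehat w(s)\rfloor$. By Claim 5.8, each bucket has expected weight at most $1$. So with probability $1-n^{-\Omega(1)}$, all buckets have weight at most $C\log n$. In particular, each contains at most $C\log n$ net points.

An uncovered $x$-cluster $B$ has a slot $(b,s,j,i)$ for each $b\in B$, $s\in\partial B$, $j\in[\widehat w(s)]$ and $i\le C\log n$. These are at most $C\Lambda\Delta\log n$ slots, and we pad with empty slots to a common number $D$.

Let $c$ be the $i$-th net point in the $j$-th bucket of $T_y(s)$, if there is one. The slot holds $(s,b,c)$ if this triple is an edge of $H'$, and is empty otherwise. Slots of $y$-clusters are defined symmetrically, using $T_x(s)$. By (2), and because uncovered clusters contain no heavy points, each edge gets exactly one slot at each end.

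To read a slot, explore $B$ and query $s$ against all terminals. This identifies the bucket, and testing its members costs $O(n\log n)$ queries. Then explore the $y$-cluster of $c$ and check that it is small and uncovered. All distances needed to look for an anchor are now known. ∎

### 5.5 Estimating the Matching

Proposition 2.3 does not allow empty slots or parallel edges. We remove both using copies and dummy vertices. Let $\nu=O(K\log^2n)$ be the number of vertices of $H'$.

**Claim 5.10.** *Given a vertex $v$ of $H'$, one can sample a bit $\xi_v$ with $\widetilde O(n^{3/2})$ queries so that*
$$2c_0\,\mu(H')-3\nu/\Lambda\ \le\ \sum_v\mathbb E\xi_v\ \le\ 2\mu(H')+2\nu/\Lambda .$$

*Proof.* Put $N_1=n^3$ and $N_2=\Lambda N_1$. Identify each edge, which is a triple of points, with a number in $[N_1]$. Build a graph $G$ as follows. Each vertex $v$ of $H'$ has *copies* $(v,i)$ for $i\in\mathbb Z_{N_2}$ and *dummies* $v_i^*$ for $i\in\mathbb Z_{N_1}$. For every $i\in\mathbb Z_{N_2}$:

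- an edge $e$ from a left vertex $u$ to a right vertex $v$ joins $(u,i)$ to $(v,i+e)$;
- if slot $j$ of $v$ is empty, we join $(v,i)$ to $v^*_{i+j}$;
- if slot $j$ of $v$ is filled, we attach a new leaf to $v^*_{i+j}$.

The graph $G$ is simple, since $D\le N_1$. Copies have degree $D$ and dummies have degree $\Lambda D$. A degree or neighbor query is answered by checking one cluster and reading at most one slot. Names that do not describe a vertex are treated as isolated vertices, so $G$ has $\mathrm{poly}(n)$ vertices.

Clearly $\mu(G)\ge N_2\,\mu(H')$. By König's theorem, $H'$ has a vertex cover of size $\mu(H')$. So any matching in $G$ has at most $N_2\,\mu(H')$ edges between copies. It also has at most $N_1\nu$ edges at dummies.

Hence, in the random matching of Proposition 2.3, the expected number of matched copies lies between $2c_0N_2\,\mu(H')-2N_1\nu$ and $2N_2\,\mu(H')+N_1\nu$.

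To sample $\xi_v$, choose a uniform $i$ and run the local algorithm on $(v,i)$ with fresh randomness. It reads $\widetilde O(\Lambda D)$ slots, at cost $\widetilde O(n)$ each. Its failure probability is below $1/\Lambda$, which changes the sum by at most $\nu/\Lambda$. ∎

*Proof of Lemma 5.3.* It remains to treat $K\ge\sqrt n\log^3n$. Put $m^*=\kappa+\sum_v\mathbb E\xi_v$. Claims 5.6 and 5.10, together with $\mu(H_P)\le\kappa+\mu(H')$, give
$$m^*\ge\Omega(\tau(x,y))-O(K/\log^2n).$$
Claims 5.7, 5.8 and 5.10 give
$$m^*\le O(\mathrm{gain}(y)/y+K/\log^2n).$$

To estimate $m^*$, sample each terminal with probability $p_2=\log^8n/K$ and test it. For each sampled net point, explore its two clusters. For each small cluster $v$ of which it is the first point, count $1$ if $v$ is covered, and count a fresh $\xi_v$ otherwise. Return the total count divided by $p_2$.

The terminals contribute independently, each an amount in $[0,2]$. The count has mean $p_2m^*=O(\log^{10}n)$. By Proposition 2.4, with probability $1-n^{-\Omega(1)}$ the estimate is within $O(K/\log^{2.5}n)$ of $m^*$.

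The tests cost at most $p_2n\,w(T)=\widetilde O(n)$ queries in expectation. The expected number of sampled net points is polylogarithmic, and each costs $\widetilde O(n^{3/2})$ queries. Both here and in Section 5.4, the sampled terminals incur independent costs with the stated bounds. So Proposition 2.4 bounds the total by $\widetilde O(n^{3/2})$ with probability $1-n^{-\Omega(1)}$, and we abort if this budget is exceeded. ∎

## 6 Open Problems

1. **The best subquadratic ratio.** It lies between $5/3$ and $2-\eta$. Where is it, and how much of the improvement over $2$ is available with $\widetilde O(n^{3/2})$ queries?

2. **Few terminals.** Our hard instance has $|T|=\Theta(n)$. What is the tight bound as a function of both $n$ and $|T|$?

3. **Running time.** When there are few clusters, our algorithm solves an auxiliary problem offline. Can the whole algorithm run in $\widetilde O(n^{3/2})$ time?
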